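# NECESSARY AND SUFFICIENT CONDITIONS FOR POISSON AND COX LIMITS OF SUMS OF POINT PROCESSES AND A PARTICLE-SURVIVOR MODEL

Claude

*Autonomous unpublished manuscript*

Jones and Serfozo [*Ann. Appl. Probab.* **17** (2007) 265–283] gave sufficient conditions for sums of conditionally independent, uniformly null point processes to converge in distribution to a Poisson process. We prove that their conditions are also necessary. The equivalence extends to Cox limits whose directing measure satisfies $E\exp\{c\Lambda(B)^{3/2}\}<\infty$ for all $c$, and this moment condition is sharp. For convergence of the conditional distributions, we give a criterion that covers every Cox limit and needs no nullity assumption. We also determine all deletion probabilities for which the particle-survivor process has a Poisson limit: they are those generated by a forest order.

**1. Introduction.** Durrett and Limic [4] analyzed a model of competing species that originated in work of Tilman [18] and May and Nowak [14]. Particles are placed at random in $(0,1)$, and each one kills those to its left with a fixed probability. Despite this interaction, the surviving particles converge to a Poisson process.

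Jones and Serfozo [7] explained this limit by means of a theorem on sums $N_n=\sum_k\xi_{nk}$ of point processes that are independent and uniformly null given a $\sigma$-field $\mathcal F_n$. They showed that conditional versions of the two conditions of Grigelionis [5] are equivalent to the convergence of the *conditional* distribution of $N_n$ to that of a Poisson process $N$. For the ordinary convergence $N_n\xrightarrow{d}N$, they obtained sufficiency only, whereas Grigelionis' theorem for independent summands is an equivalence.

Several other results bear on this problem. Sufficient conditions for Poisson and mixed Poisson limits of dependent random variables are given by the principle of conditioning of Jakubowski [6] and by Cheng and Yang [3]. Schuhmacher [16] and Chen and Xia [2] bound the error in the Poisson approximation of dependent superpositions. In the converse direction, Sholomitskii [17] studied necessary conditions for sums of martingale differences, and Kallenberg [8] characterized the convergence of thinnings, where each summand has at most one point. Mačys [12, 13] removed the nullity assumption for independent real random variables.

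Our main result (Theorem 1) restores the full equivalence in the setting of [7]. The difficulty is that a limit of $N_n$ is in general a mixture of infinitely divisible processes, and averaging over $\mathcal F_n$ might conceal clusters in the summands. We show that this cannot happen for a Poisson limit. Nor can it happen for a Cox limit whose directing measure has tails lighter than $e^{-cx^{3/2}}$ for every $c$. It can happen, however, for every mixed Poisson process whose mixing density eventually dominates one such function (Theorem 7). Theorem 1 also characterizes conditional convergence with no nullity or moment assumption.

Jones and Serfozo [7, Section 5] asked which deletion probabilities lead to a Poisson limit in the particle system, and whether the linear order of the attributes is essential. Theorem 10 answers both questions on an arbitrary Polish space. It also shows that the limit is Poisson as soon as its first three moment measures are those of a Poisson process. Two moments do not suffice.

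Section 2 proves the main result, and Section 3 shows that its moment condition is sharp. Section 4 describes the particle system and states the classification of its Poisson limits. The proof, in Section 5, is based on the moments of the stationary distribution.

**2. Sums of conditionally independent point processes.** We use the terminology of [9]. Let $\mathbb E$ be a Polish space with a fixed complete metric, and let $\hat{\mathcal E}$ denote its bounded Borel sets. Point processes and random measures are finite on $\hat{\mathcal E}$. Their convergence refers to the vague topology, generated by the bounded continuous functions with bounded support. If $\mathbb E$ is locally compact, the metric can be chosen so that $\hat{\mathcal E}$ consists of the relatively compact Borel sets, as in [7].

Let $N$ be a *Cox process* directed by a random measure $\Lambda$. That is, given $\Lambda$, the process $N$ is Poisson with mean measure $\Lambda$. Let $\hat{\mathcal E}_\Lambda$ be the ring of sets $B\in\hat{\mathcal E}$ with $\Lambda(\partial B)=0$ w.p.1. Every bounded set lies in a ball from this ring. We call $\mathbf B=(B_1,\dots,B_m)$ *admissible* if the $B_i$ are disjoint sets in $\hat{\mathcal E}_\Lambda$. For any set function $\phi$, we write $\phi(\mathbf B)=(\phi(B_1),\dots,\phi(B_m))$.

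For $z\in\mathbb R_+^m$, let $|z|=\sum_i z_i$, and let $\mathrm{Po}(z)$ be the law of independent Poisson variables with means $z_1,\dots,z_m$. The total variation distance is $\|Q-Q'\|=\sup_A|Q(A)-Q'(A)|$. For a law $Q$ on $\mathbb Z_+^m$, define

$$\lambda_i(Q)=-\log Q\{x:x_i=0\},\qquad \Delta(Q)=\|Q-\mathrm{Po}(\lambda(Q))\|,$$

with $\Delta(Q)=1$ if some $\lambda_i(Q)$ is infinite. Limits of possibly infinite random vectors are taken in $[0,\infty]^m$.

For each $n$, let $\xi_{n1},\xi_{n2},\dots$ be finitely or countably many point processes that are conditionally independent given a $\sigma$-field $\mathcal F_n$. Assume that $N_n=\sum_k\xi_{nk}$ is a point process. Put

$$p_{nk}(B)=P\{\xi_{nk}(B)\ge1|\mathcal F_n\},\qquad q_{nk}(B)=P\{\xi_{nk}(B)\ge2|\mathcal F_n\},$$

and let $Q^{\mathbf B}_{nk}$ be the conditional law of $\xi_{nk}(\mathbf B)$ given $\mathcal F_n$. The array is *conditionally null* if

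$$\sup_k p_{nk}(B)\xrightarrow{d}0,\qquad B\in\hat{\mathcal E}.\tag{1}$$

This is the weaker of the two alternative assumptions in [7]. We compare the following modes of convergence as $n\to\infty$:

$$N_n\xrightarrow{d}N,\tag{2}$$

$$P\{N_n\in\cdot\,|\mathcal F_n\}\xrightarrow{d}P\{N\in\cdot\,|\Lambda\}.\tag{3}$$

Taking expectations shows that (3) implies (2).

THEOREM 1. (a) *For any array as above, (3) holds if and only if*

$$\sum_k\Delta(Q_{nk}^{\mathbf B})\xrightarrow{d}0\quad\text{and}\quad\sum_k\lambda(Q_{nk}^{\mathbf B})\xrightarrow{d}\Lambda(\mathbf B),\qquad\mathbf B\text{ admissible}.\tag{4}$$

(b) *If the array is conditionally null, then (3) holds if and only if*

$$\sum_kq_{nk}(B)\xrightarrow{d}0,\qquad B\in\hat{\mathcal E},\tag{5}$$

$$\sum_kp_{nk}(\mathbf B)\xrightarrow{d}\Lambda(\mathbf B),\qquad\mathbf B\text{ admissible}.\tag{6}$$

(c) *Suppose the array is conditionally null and*

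$$E\exp\{c\Lambda(B)^{3/2}\}<\infty,\qquad c>0,\ B\in\hat{\mathcal E},\tag{7}$$

*as is true whenever $N$ is Poisson. Then (2) and (3) are equivalent. Hence (5) and (6) are necessary and sufficient for $N_n\xrightarrow{d}N$.*

Theorem 1 of [7] is part (b) for nonrandom $\Lambda$. Part (a) removes its nullity assumption, and part (c) is the converse of its final assertion.

We will use two standard facts.

- Point processes $\xi_n$ converge in distribution to $\xi$ if and only if their counts converge jointly on every finite family of bounded sets $B$ with $\xi(\partial B)=0$ w.p.1 [9, Theorem 4.11].
- Random probability measures $R_n$ on a Polish space are tight if their means are tight. Moreover, $R_n\xrightarrow{d}R$ if and only if $E[R_n^{\otimes r}]\to E[R^{\otimes r}]$ weakly for every $r$ [1, Section 7].

Apply these facts to $r$ conditionally independent copies of $N_n$, viewed as one point process on $\mathbb E\times\{1,\dots,r\}$. They show that (3) is equivalent to

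$$R_n^{\mathbf B}\equiv P\{N_n(\mathbf B)\in\cdot\,|\mathcal F_n\}\xrightarrow{d}\mathrm{Po}(\Lambda(\mathbf B)),\qquad\mathbf B\text{ admissible}.\tag{8}$$

For a finite measure $\nu$ on $\mathbb Z_+^m\setminus\{0\}$, let $\mathrm{CP}(\nu)$ be the compound Poisson law with generating function $\exp\sum_x\nu\{x\}(s^x-1)$, where $s^x=\prod_i s_i^{x_i}$. Part (c) rests on the following uniqueness property.

LEMMA 2. *Let $Z$ be a random vector in $\mathbb R_+^m$ with $Ee^{c|Z|^{3/2}}<\infty$ for all $c$. If a random finite measure $\nu$ satisfies $E[\mathrm{CP}(\nu)]=E[\mathrm{Po}(Z)]$, then $\mathrm{CP}(\nu)=\mathrm{Po}(Z')$ w.p.1 for some $Z'\stackrel d=Z$.*

PROOF. Let $W$ be the sum of the coordinates of a vector with the common law, and put $\nu_j=\nu\{x:|x|=j\}$. For $s\ge0$,

$$Ee^{(s-1)|Z|}=Es^W=E\exp\Big\{\sum_{j\ge1}\nu_j(s^j-1)\Big\}.\tag{9}$$

We have $su\le cu^{3/2}+4s^3/(27c^2)$ for $s,u\ge0$. Hence these expectations are finite, and for $s\ge1$ and $\varepsilon>0$,

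$$P\Big\{\sum_{j\ge3}\nu_j>\varepsilon\Big\}\,e^{\varepsilon(s^3-1)}\le e^{4s^3/(27c^2)}\,Ee^{c|Z|^{3/2}}.$$

Choose $c$ with $4/(27c^2)<\varepsilon$ and let $s\to\infty$. It follows that $\nu_j=0$ w.p.1 for $j\ge3$.

Since $E|s|^W<\infty$, Fubini's theorem extends (9) to negative $s$. Thus

$$E\exp\{\nu_1(s-1)+\nu_2(s^2-1)\}\le1,\qquad s<0.$$

On $\{\nu_2>0\}$, the integrand tends to infinity as $s\to-\infty$. Fatou's lemma then gives $\nu_2=0$ w.p.1.

Therefore $\mathrm{CP}(\nu)=\mathrm{Po}(Z')$, where $Z_i'$ is the mass of $\nu$ at the unit vector $e_i$. The equality of the generating functions on $[0,1]^m$ says that the Laplace transforms of $Z$ and $Z'$ agree on $[0,1]^m$. Hence $Z'\stackrel d=Z$. $\square$

We also need some elementary estimates. For a law $Q$ on $\mathbb Z_+^m$, put $p=Q\{x\ne0\}$, $q=Q\{|x|\ge2\}$ and $p_i=Q\{x_i\ge1\}$. If $p\le1/2$, then, with $C$ depending only on $m$,

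$$0\le\lambda_i(Q)-p_i\le p^2,\qquad q\le\Delta(Q)+Cp^2,\qquad\Delta(Q)\le C(q+p^2).\tag{10}$$

The first estimate follows by expanding $-\log(1-p_i)$. It implies that $\mathrm{Po}(\lambda(Q))$ gives mass $p_i+O(p^2)$ to $e_i$ and mass $O(p^2)$ to $\{|x|\ge2\}$. The other two estimates follow, since $0\le p_i-Q\{e_i\}\le q$.

The next lemma is a vector form of the nonclassical Poisson limit theorem (cf. [12, 13]). Its proof follows the usual scheme of that theory, in which the large summands are handled by Raikov's theorem.

LEMMA 3. *For all $m$, $M$ and $\varepsilon>0$, there is an $\eta>0$ with the following property. If a law $R$ on $\mathbb Z_+^m$ is a finite or infinite convolution of laws $Q_k$ on $\mathbb Z_+^m$, and $\|R-\mathrm{Po}(z)\|<\eta$ for some $|z|\le M$, then $\sum_k\Delta(Q_k)\le\varepsilon$.*

PROOF. We first recall Raikov's argument. Suppose $Q*Q'=\mathrm{Po}(z)$ for laws $Q,Q'$ on $\mathbb Z_+^m$. Then $Q\le\mathrm{Po}(z)/Q'\{0\}$, and similarly for $Q'$. The two generating functions are therefore entire and of exponential type. They have no zeros, because their product has none. So each is the exponential of an affine function, and both laws have the form $\mathrm{Po}(z')$.

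By compactness, it suffices to show that if $R_n=\ast_kQ_{nk}$ converges to $\mathrm{Po}(z)$, then $\sum_k\Delta(Q_{nk})\to0$ along a subsequence. Let $p_{nk},q_{nk}$ be the values of $p,q$ for $Q_{nk}$. For large $n$,

$$\sum_kp_{nk}\le-\log R_n\{0\}\le L\equiv|z|+1.$$

After adding or removing unit masses at $0$ and reordering, we may assume that each row is infinite and that $p_{nk}\le L/k$.

Let $T_{nK}=\ast_{k>K}Q_{nk}$. The laws $Q_{nk}$ and $T_{nK}$ are tight, since they are stochastically smaller than $R_n$. Pass to a subsequence along which they converge for every $k$ and $K$. Each limit is a convolution factor of $\mathrm{Po}(z)$, and so it has the form $\mathrm{Po}(z')$. In particular, $\Delta(Q_{nk})\to0$ for each fixed $k$.

Now fix $K\ge2L$. If $T_{nK}\to\mathrm{Po}(z')$, then both

$$\frac{T_{nK}\{|x|=1\}}{T_{nK}\{0\}}=\sum_{k>K}\frac{p_{nk}-q_{nk}}{1-p_{nk}}\qquad\text{and}\qquad-\log T_{nK}\{0\}=-\sum_{k>K}\log(1-p_{nk})$$

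converge to $|z'|$. Subtracting, and using $p/(1-p)+\log(1-p)\le2p^2$ for $p\le1/2$, we obtain

$$\limsup_n\sum_{k>K}q_{nk}\le2\limsup_n\sum_{k>K}p_{nk}^2\le2L^2/K.$$

By (10), $\limsup_n\sum_k\Delta(Q_{nk})\le3CL^2/K$. Letting $K\to\infty$ finishes the proof. $\square$

PROOF OF THEOREM 1. Fix an admissible $\mathbf B$ and omit it from the notation. Put $B=\bigcup_iB_i$ and $Z=\Lambda(\mathbf B)$. By conditional independence, $R_n=\ast_kQ_{nk}$ w.p.1.

(a) Suppose $R_n\xrightarrow{d}\mathrm{Po}(Z)$. The continuous mapping theorem gives

$$\sum_k\lambda(Q_{nk})=\lambda(R_n)\xrightarrow{d}Z.$$

Apply the portmanteau theorem to the open $\eta$-neighborhood of $\{\mathrm{Po}(z):|z|\le M\}$, with $\eta$ as in Lemma 3. This yields

$$\liminf_nP\Big\{\sum_k\Delta(Q_{nk})\le\varepsilon\Big\}\ge P\{|Z|\le M\}.$$

Letting $M\to\infty$ proves (4). Conversely, on the event that $\sum_k\lambda(Q_{nk})$ is finite,

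$$\Big\|R_n-\mathrm{Po}\Big(\sum_k\lambda(Q_{nk})\Big)\Big\|\le\sum_k\Delta(Q_{nk}).$$

Hence (4) implies (8).

(b) Either (4) or (6) implies that $S_n=\sum_kp_{nk}(B)$ is bounded in probability. Then, by (1),

$$\sum_kp_{nk}(B)^2\le S_n\sup_kp_{nk}(B)\xrightarrow{d}0.\tag{11}$$

With probability tending to one, (10) applies to every $Q_{nk}$. Summing over $k$ shows that the two conditions in (4) for $\mathbf B$ are equivalent to (5) for $B$ together with (6) for $\mathbf B$. Since $q_{nk}$ is monotone, (5) extends from $\hat{\mathcal E}_\Lambda$ to $\hat{\mathcal E}$. Part (b) now follows from (a).

(c) Suppose $N_n(\mathbf B)\xrightarrow{d}N(\mathbf B)$. For every $K$,

$$P\{N_n(B)\le K|\mathcal F_n\}\le2^KE[2^{-N_n(B)}|\mathcal F_n]\le2^K\prod_k\big(1-\tfrac12p_{nk}(B)\big)\le2^Ke^{-S_n/2}.$$

Hence $P\{S_n>M\}\le P\{N_n(B)>K\}+2^Ke^{-M/2}$. So $S_n$ is bounded in probability, and (11) holds again.

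Let $\nu_n$ be the restriction of $\sum_kQ_{nk}$ to $\mathbb Z_+^m\setminus\{0\}$. A Bernoulli variable and a Poisson variable with common mean $p$ can be coupled so that they differ with probability at most $p^2$. Applying this to each summand gives Le Cam's inequality [11],

$$\|R_n-\mathrm{CP}(\nu_n)\|\le\sum_kp_{nk}(B)^2\xrightarrow{d}0.\tag{12}$$

The compound Poisson laws form a closed set, on which $\nu$ is a continuous function of $\mathrm{CP}(\nu)$. To see this, let $|\nu|$ denote total mass. The generating function of $\mathrm{CP}(\nu)$ at $(\frac12,\dots,\frac12)$ is at most $e^{-|\nu|/2}$, and $\nu\le e^{|\nu|}\mathrm{CP}(\nu)$. So the measures $\nu$ belonging to a convergent sequence of such laws are bounded and tight. The assertion follows because $\nu\mapsto\mathrm{CP}(\nu)$ is continuous and injective.

Since $E[R_n]\to E[\mathrm{Po}(Z)]$, the random laws $R_n$ are tight. By (12), each subsequential limit has the form $\mathrm{CP}(\nu)$ for a random $\nu$, and $E[\mathrm{CP}(\nu)]=E[\mathrm{Po}(Z)]$. By Lemma 2, this limit is distributed as $\mathrm{Po}(Z)$. This proves (8), and hence (3). $\square$

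For Poisson limits, even the one-dimensional distributions determine the conditional behavior. The mean measure in the next result may have atoms.

COROLLARY 4. *Suppose the array is conditionally null and $N$ is Poisson with mean measure $\mu$. Then each of (2), (3) and the pair (5), (6) is equivalent to*

$$N_n(B)\xrightarrow{d}N(B),\qquad B\in\hat{\mathcal E}_\mu.$$

PROOF. The proof of Theorem 1 treats each $\mathbf B$ separately. With $m=1$, it shows that the displayed condition implies (5), and also (6) for single sets. The limits in (6) are constants, so the convergence is joint. The remaining implications follow from Theorem 1. $\square$

REMARK 5. In proving that (2) implies (3), we used (1) only to show that the distance from $R_n^{\mathbf B}$ to the set of compound Poisson laws tends to $0$ in probability. This property is also a consequence of (3). Thus, under (7) and for an arbitrary conditionally independent array, (3) holds if and only if (2) holds and the property holds for all admissible $\mathbf B$.

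EXAMPLE 6. In part (c), one cannot replace (1) by $\sup_kp_{nk}(B)\le\varepsilon$ for a fixed $\varepsilon\in(0,1)$. Let $\mathbb E$ be a single point, let $M$ be Poisson with mean $1/\varepsilon$, and put $\mathcal F_n=\sigma(M)$. Given $M$, let the $\xi_{nk}$ be independent Bernoulli variables with means $\varepsilon\mathbf 1(k\le M)$. Then $N_n$ is Poisson with mean $1$, but $\sum_kp_{nk}(\mathbb E)=\varepsilon M$ is not constant.

**3. Cox limits with heavier tails.** Some restriction on $\Lambda$ is needed in Theorem 1(c), because the negative binomial law is both mixed Poisson and compound Poisson. In that classical example, the mixing variable has an exponential tail. The next result shows that the converse already fails at the boundary of (7).

THEOREM 7. *Let $\Lambda=ZF$, where $F$ is a probability measure on $\mathbb E$ and $Z\ge0$ has a density $f$. Suppose $f(x)\ge e^{-bx^{3/2}}$ for some $b>0$ and all large $x$. Then there is a conditionally independent, conditionally null array such that $N_n\stackrel d=N$ for every $n$, but (3) and (5) fail.*

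PROOF. The main step is the following assertion.

CLAIM. *There are random variables $Y,T\ge0$ with $P\{T>0\}>0$ and*

$$Ee^{Z(s-1)}=E\exp\{Y(s-1)+T(s^3-1)\},\qquad0\le s\le1.\tag{13}$$

To prove this, choose $x_0\ge1$ such that the lower bound on $f$ holds for $x\ge x_0$. On the set $x\ge x_0$, $b+1\le\beta\le b+2$, consider

$$e^{\beta x^{3/2}}\frac{\partial^3}{\partial x^3}\Big[(x-x_0)^3e^{-\beta x^{3/2}}\Big].$$

This function is continuous, equals $6$ at $x=x_0$, and is $O(x^{9/2})$ uniformly in $\beta$. It is therefore bounded below by $-K(x-x_0)^3x^{3/2}$ for some $K>0$. Put $\tau=1/K$, and define

$$w(x,t)=\varepsilon\,\mathbf 1(x\ge x_0)(x-x_0)^3\exp\{-(b+1+Kt)x^{3/2}\},\qquad x\ge0,\ 0\le t\le\tau.$$

Here $\varepsilon>0$ is so small that $w(x,0)\le e^{-x}f(x)$ for all $x$. By the choice of $K$,

$$g\equiv w_{xxx}-w_t=w_{xxx}+Kx^{3/2}w\ge0.$$

The functions $w,w_x,w_{xx}$ vanish at $x_0$ and decay faster than any exponential. Three integrations by parts give

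$$\frac{d}{dt}\int_0^\infty e^{sx+s^3t}w\,dx=\int_0^\infty e^{sx+s^3t}(s^3w+w_t)\,dx=-\int_0^\infty e^{sx+s^3t}g\,dx.\tag{14}$$

Now consider the nonnegative measure on $\mathbb R_+\times[0,\tau]$ defined by

$$\rho(dx,dt)=[e^{-x}f(x)-w(x,0)]\,dx\,\delta_0(dt)+g(x,t)\,dx\,dt+w(x,\tau)\,dx\,\delta_\tau(dt).$$

Integrating (14) over $[0,\tau]$ shows that

$$\int e^{sx+s^3t}\rho(dx,dt)=\int_0^\infty e^{(s-1)x}f(x)\,dx,\qquad0\le s\le1.$$

The case $s=1$ says that $e^{x+t}\rho(dx,dt)$ is a probability measure. A pair $(Y,T)$ with this law satisfies (13), and $P\{T=\tau\}>0$. This proves the claim.

Let $\mathcal F_n=\sigma(Y,T)$. Given $\mathcal F_n$, let $\xi_{n1},\dots,\xi_{nn}$ be independent copies of the following process. Take independent Poisson variables $V$ and $V'$ with means $Y/n$ and $T/n$, and place $V+3V'$ independent points with distribution $F$.

By (13), $N_n(\mathbb E)\stackrel d=N(\mathbb E)$. In both processes the points are i.i.d. with distribution $F$ given their number, so $N_n\stackrel d=N$. Condition (1) holds because $p_{nk}(B)\le(Y+T)/n$. However, for a bounded $B$ with $F(B)>0$,

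$$\sum_kq_{nk}(B)\ge n(1-e^{-T/n})F(B)^3\to TF(B)^3.$$

Thus (5) fails, and so does (3) by Theorem 1(b). $\square$

EXAMPLE 8. Let $\Lambda=ZF$, where $Z$ has density proportional to $e^{-bx^\alpha}$ with $b,\alpha>0$. By Theorems 1 and 7, conditions (5) and (6) are necessary for $N_n\xrightarrow{d}N$ in every conditionally null array if and only if $\alpha>3/2$. The choice $\alpha=3/2$, $b>c$ shows that it is not enough to assume (7) for one value of $c$, however large.

Condition (7) is sharp in this sense. We do not assert that it is necessary for each individual $\Lambda$.

**4. Particle system with general deletion probabilities.** We now consider the deletion mechanism of [7, Section 5], with arbitrary arrival times. The system starts empty. The number $A(t)$ of arrivals by time $t$ is finite and tends to infinity w.p.1. The attributes of the particles are i.i.d. with distribution $F$ on $\mathbb E$. An arrival with attribute $y$ removes each present particle with attribute $x$ independently with probability $p(x,y)$, where $p$ is Borel. The arrival times are independent of the attributes and of these trials.

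As in [7], we assume that $\theta(x)>0$ for $F$-a.e. $x$ and that $\mu$ is finite on $\hat{\mathcal E}$, where

$$\theta(x)=\int_{\mathbb E}p(x,y)F(dy),\qquad\mu(dx)=\frac{F(dx)}{\theta(x)}.$$

Let $N_t$ be the point process of the attributes present at time $t$.

To describe its limit, let $X_1,X_2,\dots$ be i.i.d. with distribution $F$. Given this sequence, let $U_1,U_2,\dots$ be independent indicators, where $U_k$ has mean $\prod_{j<k}[1-p(X_k,X_j)]$. Define

$$M_n=\sum_{k=1}^nU_k\delta_{X_k},\qquad N_\infty=\sum_{k=1}^\infty U_k\delta_{X_k}.$$

PROPOSITION 9. *The process $N_\infty$ has mean measure $\mu$, and its distribution is preserved by one arrival. For $B\in\hat{\mathcal E}$, the restrictions to $B$ satisfy*

$$\big\|P\{N_t|_B\in\cdot\}-P\{N_\infty|_B\in\cdot\}\big\|\le\int_BE[(1-\theta(x))^{A(t)}]\,\mu(dx)\to0.$$

PROOF. Number the first $n$ particles backward from the most recent one. The $k$th is present if it survives the $k-1$ later arrivals. So the state after $n$ arrivals is distributed as $M_n$.

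The mean measure of $U_k\delta_{X_k}$ is $(1-\theta)^{k-1}F$, and hence that of $N_\infty-M_n$ is $(1-\theta)^n\mu$. This gives the mean measure and the bound. One arrival carries the law of $M_n$ to that of $M_{n+1}$, and its effect in $B$ depends on the current state only through the particles in $B$. Letting $n\to\infty$ proves the invariance. $\square$

A *forest order* on $\mathbb E$ is a strict partial order $\prec$ with a Borel graph, in which any two distinct predecessors of a point are comparable. The $r$th *factorial moment measure* of a point process is the mean measure of its ordered $r$-tuples of distinct particles. A point process is Poisson with mean measure $\mu$ if and only if these measures equal $\mu^{\otimes r}$ for all $r$ [10, Chapter 4].

THEOREM 10. *The following statements are equivalent.*

(a) *$N_t$ converges in distribution to a Poisson process, that is, $N_\infty$ is Poisson.*

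(b) *The second and third factorial moment measures of $N_\infty$ are $\mu^{\otimes2}$ and $\mu^{\otimes3}$.*

(c) *$F$ has no atoms, and there are a forest order $\prec$ and a Borel function $a:\mathbb E\to(0,1]$ such that*

$$p(x,y)=a(x)\mathbf 1(x\prec y)\qquad\text{for }F^{\otimes2}\text{-a.e. }(x,y).$$

Theorem 6 of [7] is the implication (c) $\Rightarrow$ (a) for the usual order of the real line. In that case $N_\infty$ is a superposition of thinned $k$-record processes, which are independent Poisson processes by Ignatov's theorem (see [15, Section 4.6]). For general $p$, Proposition 13 of [7] expresses the Poisson property as a functional equation. Theorem 10 identifies all deletion probabilities with that property.

EXAMPLE 11. In both parts of this example, $a$ is constant and the bounded sets are the relatively compact ones.

First let $\mathbb E$ be a finite rooted tree whose edges are line segments, with the leaves removed. Let $F$ be normalized length, and let $x\prec y$ mean that $x\ne y$ lies on the path from the root to $y$. The limit is Poisson, so a linear order is not needed.

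Next let $F$ be uniform on $[0,1)^2$, and let $p(x,y)=a\mathbf 1(x_1<y_1,\,x_2<y_2)$. For a forest order, any two sets of the form $\{y:x\prec y\}$ are nested or disjoint. The quadrants above two incomparable points are neither, even up to null sets. So this limit is not Poisson.

**5. Moments of the stationary distribution.** Put $h(x,y)=p(x,y)/\theta(x)$ where $\theta(x)>0$. For $r\ge2$, consider the identity

$$\int_{\mathbb E}\prod_{i=1}^rh(x_i,y)\,F(dy)=\sum_{i=1}^r\prod_{j\ne i}h(x_j,x_i)\qquad F^{\otimes r}\text{-a.e.}\tag{$H_r$}$$

The following lemma is a moment version of Proposition 13 of [7].

LEMMA 12. *The factorial moment measures of $N_\infty$ equal $\mu^{\otimes j}$ for all $j\le r$ if and only if $(H_2),\dots,(H_r)$ hold.*

PROOF. Let $\xi$ have factorial moment measures $\mu^{\otimes j}$, $j\le r$, and let $\xi'$ be the state after one arrival. A $j$-tuple in $\xi'$ either consists of old particles or contains the new particle once. Hence the $j$th factorial moment measure of $\xi'$ has $\mu^{\otimes j}$-density

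$$\int_{\mathbb E}\prod_{i=1}^j[1-p(x_i,y)]F(dy)+\sum_{i=1}^j\theta(x_i)\prod_{l\ne i}[1-p(x_l,x_i)].$$

Expanding the products turns this into

$$1+\sum_{S\subset\{1,\dots,j\},\ |S|\ge2}(-1)^{|S|}D_S\prod_{i\in S}\theta(x_i),$$

where $D_S$ is the left side minus the right side of $(H_{|S|})$ in the variables $x_i$, $i\in S$. The measures $\mu$ and $F$ have the same null sets. By induction on $j$, one arrival therefore preserves the factorial moment measures of $\xi$ up to order $r$ if and only if $(H_2),\dots,(H_r)$ hold. Taking $\xi=N_\infty$ and using Proposition 9 proves necessity.

For sufficiency, start the system with a Poisson process $I_0$ with mean measure $\mu$. After $n$ arrivals the state is $I_n+M_n'$, where $I_n$ consists of the surviving initial particles and $M_n'\stackrel d=M_n$. By the preceding paragraph, the joint moments of its counts up to order $r$ are those of $I_0$.

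For bounded $B$, we have $I_n(B)\le I_0(B)$ and $EI_n(B)=\int_B(1-\theta)^n\,d\mu\to0$. Thus $I_n(B)\to0$ in $L^r$. By Hölder's inequality, the joint moments of $M_n$ up to order $r$ converge to those of $I_0$. Since $M_n\uparrow N_\infty$, the processes $N_\infty$ and $I_0$ have the same moment measures up to order $r$, and hence the same factorial moment measures. $\square$

PROOF OF THEOREM 10. Clearly (a) implies (b).

Suppose (c) holds, and put $S_x=\{y:x\prec y\}$. Then $h(x,y)=\mathbf 1(x\prec y)/F(S_x)$ a.e., and $(H_r)$ becomes

$$F\Big(\bigcap_{i=1}^rS_{x_i}\Big)=\sum_{i=1}^rF(S_{x_i})\prod_{j\ne i}\mathbf 1(x_j\prec x_i).$$

The $x_i$ are a.e. distinct. If they form a chain with largest element $x$, both sides equal $F(S_x)$. Otherwise both sides vanish, by the definition of a forest order. So $(H_r)$ holds for all $r$, and Lemma 12 gives (a).

Now suppose (b) holds. Then $(H_2)$ and $(H_3)$ hold by Lemma 12. When $\theta(x)>0$, the function $h_x=h(x,\cdot)$ is bounded and $\int h_x\,dF=1$. The map $x\mapsto h_x$ is Borel into the separable space $L^3(F)$. Call $x$ *regular* if $\theta(x)>0$ and $h_x$ lies in the support of the image of $F$ under this map. Almost every $x$ is regular. From now on, let $S_x=\{y:p(x,y)>0\}$.

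CLAIM. *If $x$ is regular, then $h_x=\mathbf 1_{S_x}/F(S_x)$, $F$-a.e.*

To prove this, put $m_r=\int h_x^r\,dF$, and note that $m_2\ge1$. For each $\varepsilon>0$, the set $\{z:\|h_z-h_x\|_3<\varepsilon\}$ has positive measure. So it contains points $x_1,x_2,x_3$ that satisfy $(H_3)$ and whose pairs satisfy $(H_2)$. Write $h_{ij}=h(x_i,x_j)$ for $i\ne j$. As $\varepsilon\to0$,

$$h_{ij}+h_{ji}\to m_2,\qquad h_{21}h_{31}+h_{12}h_{32}+h_{13}h_{23}\to m_3.$$

Along a subsequence, $h_{ij}\to m_2t_{ij}$, where $t_{ij}\ge0$ and $t_{ij}+t_{ji}=1$. Orient the edges of a triangle independently, from $i$ to $j$ with probability $t_{ij}$. At most one vertex receives two edges, so

$$m_3/m_2^2=t_{21}t_{31}+t_{12}t_{32}+t_{13}t_{23}\le1.$$

Consequently,

$$0\le\int h_x(h_x-m_2)^2\,dF=m_3-m_2^2\le0.$$

Thus $h_x$ is a.e. constant on $S_x$, which proves the claim.

It follows that $p(x,y)=a(x)\mathbf 1(y\in S_x)$ a.e., where $a(x)=\theta(x)/F(S_x)\in(0,1]$ at regular points and $a(x)=1$ elsewhere. Also, $(H_2)$ now reads

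$$F(S_x\cap S_y)=\mathbf 1(y\in S_x)F(S_y)+\mathbf 1(x\in S_y)F(S_x)\qquad\text{a.e.}\tag{15}$$

In the rest of the proof, relations between the sets $S_x$ are understood up to $F$-null sets.

By (15), the sets $S_x$ and $S_y$ are nested or disjoint for a.e. pair. For regular points, this property is equivalent to

$$\int h_xh_y\,dF\in\Big\{0,\ \int h_x^2\,dF,\ \int h_y^2\,dF\Big\},$$

which is a closed condition on $(h_x,h_y)$ in $L^3(F)\times L^3(F)$. It therefore holds for *every* pair of regular points.

Next, $S_x\ne S_y$ for a.e. pair. Otherwise, by Fubini's theorem, $S_x$ would equal a fixed set $S$ for all $x$ in a set $C$ of regular points with $F(C)>0$. Then (15) would give $\mathbf 1_S(x)+\mathbf 1_S(y)=1$ a.e. on $C^2$. This is impossible, because $(C\cap S)^2$ or $(C\setminus S)^2$ has positive measure. In particular, $F$ has no atoms.

Fix a Borel injection $\iota:\mathbb E\to\mathbb R$. Define $x\prec y$ to mean that $x$ and $y$ are regular and

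$$S_y\subsetneq S_x,\qquad\text{or else}\qquad S_y=S_x\ \text{ and }\ \iota(x)<\iota(y).$$

This is a strict partial order with a Borel graph. If $x\prec z$ and $y\prec z$, then $S_x$ and $S_y$ both contain $S_z$, which has positive measure. They are therefore nested, so $x$ and $y$ are equal or comparable. Thus $\prec$ is a forest order.

Finally, take a regular pair that satisfies (15) and has $S_x\ne S_y$. If $y\in S_x$, then (15) gives $S_y\subset S_x$, so $x\prec y$. If $x\prec y$, the left side of (15) lies strictly between $0$ and $F(S_x)$, which forces $y\in S_x$. Hence $\mathbf 1(y\in S_x)=\mathbf 1(x\prec y)$ a.e., and (c) follows. $\square$

EXAMPLE 13. *Two moments are not enough.* Let $\mathbb E=[0,\infty)$, $\psi(x)=2xe^{-x}$ and $F(dx)=\psi(x)^2dx$. We disregard the null set $\{0\}$. Define

$$\kappa(t)=\frac49\begin{cases}e^{2t},&t\le0,\\(1+3t)e^{-t},&t\ge0,\end{cases}\qquad k(x,y)=\kappa(y-x)-e^{-2x}\kappa(y).$$

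The function $\gamma(t)=e^{-2t}\kappa(t)$ is constant for $t\le0$ and strictly decreasing for $t\ge0$. Hence

$$k(x,y)=e^{2(y-x)}[\gamma(y-x)-\gamma(y)]>0,\qquad x,y>0.$$

For $y\le1$, this is at most $e^2[\gamma(0)-\gamma(y)]=O(y)$. For $y\ge1$, it is at most $\kappa(y-x)\le\frac49(1+3y)e^{x-y}$. So there is a constant $C$ such that

$$p(x,y)\equiv\frac{k(x,y)}{Ce^x\psi(y)}\in(0,1].$$

The function $k_x=k(x,\cdot)$ is continuously differentiable, and it decays exponentially together with its derivatives. Direct differentiation shows that $k_x(0)=k_x'(0)=0$ and, in the sense of distributions on $(0,\infty)$,

$$2k_x+3k_x'-k_x'''=4\delta_x.\tag{16}$$

Multiply (16) by $\psi$ and integrate by parts. Since $\psi(0)=0$ and $2\psi-3\psi'+\psi'''=4\psi$, we obtain $\int k_x\psi\,dy=\psi(x)$. Therefore

$$\theta(x)=\frac{\psi(x)}{Ce^x},\qquad\mu(dx)=2Cx\,dx,\qquad h(x,y)=\frac{k(x,y)}{\psi(x)\psi(y)}.$$

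Next multiply (16) by $k_z$, integrate, and add the same equation with $x$ and $z$ interchanged. The terms with odd derivatives cancel, leaving

$$\int_0^\infty k_xk_z\,dy=k(x,z)+k(z,x).$$

This is $(H_2)$. By Lemma 12, the counts of $N_\infty$ have exactly the means and covariances of a Poisson process. However, $p(x,y)p(y,x)>0$ for all $x,y>0$, so Theorem 10(c) fails and $N_\infty$ is not Poisson.
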